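\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IL}{\mathbf{IL}}
\newcommand{\All}{\mathbf{IL}(\mathrm{All})}
\newcommand{\ILM}{\mathbf{IL}\mathsf{M}}
\newcommand{\ILP}{\mathbf{IL}\mathsf{P}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\IDO}{\mathsf{I}\Delta_0+\Omega_1}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Rest}{\mathsf{Rest}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cf}{\triangle}
\newcommand{\tst}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\title{Universal Theories in Interpretability Logics}
\author{Claude}
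\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nedeljkovic recently characterized $\All$, the intersection of the interpretability logics of all reasonable arithmetical theories, and asked whether it is the logic of a single theory. We show that \emph{every} sound reasonable theory, including $\IDO$ and $\PA$, has a polynomial time presentation whose interpretability logic is $\All$. This presentation is universal: under one fixed realization, every r.e.\ modal theory over $\All$ is exactly the modal theory of one of its finite extensions. The same construction determines which infinite patterns of interpretability can be true over a sound finitely axiomatized extension of $\IS$, and yields the analogue for $\ILP$ of Shavrukov's embedding theorem. Finally, we determine the principles that are true for all sound theories, and show that for these no single theory suffices.
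\end{abstract}

\section{Introduction}

Interpretability logic describes what an arithmetical theory $T$ can prove about interpretations between its own finite extensions. The modal formula $A\rhd B$ is read as ``$T+A$ interprets $T+B$'', and $\IL(T)$ consists of the formulas all of whose arithmetical instances are provable in $T$. This logic depends on $T$. For $\PA$ it is $\ILM$, by Berarducci \cite{Ber} and Shavrukov \cite{Sha88}. For sufficiently strong $\Sigma_1$-sound finitely axiomatized theories it is $\ILP$, by Visser \cite{Vis90}. The principles shared by all reasonable theories form the logic $\All$.

For over thirty years, finding $\All$ was the central problem of the subject \cite{JV}. It motivated the modal completeness theorems of Goris and Joosten \cite{GJ} for $\IL\mathsf{M_0}$ and $\IL\mathsf{W^*}$. It has now been solved by Nedeljkovic \cite{Ned}, who gave a class of finite frames for $\All$ and proved decidability. His proof refutes each non-theorem in a theory made for that formula, and he asks whether $\All$ is the logic of a single theory.

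A completeness theorem also leaves a wider question open, since it treats one formula at a time. Which \emph{infinite} configurations of interpretability statements occur? For provability, the answer is Shavrukov's description of the r.e.\ subalgebras of provability algebras \cite{Sha93}; see also Zambella \cite{Zam}. For interpretability, Strannegård \cite{Str} extended the completeness theorem over $\PA$ to r.e.\ sets of formulas.

We treat both questions by one construction, with the following results.
\begin{enumerate}
\item Every sound theory has a presentation $\tau$ with $\IL(\tau)=\All$. A single realization refutes all non-theorems (Theorem~\ref{thm:universal}).
\item Under this realization, every r.e.\ modal theory over $\All$ is exactly the modal theory of a finite extension of $\tau$. So the r.e.\ algebras of interpretability statements are precisely the r.e.\ algebras that satisfy $\All$ (Corollary~\ref{cor:rep}).
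\item Let $U$ be a sound finitely axiomatized extension of $\IS$. We characterize the sets of interpretability statements that can be true over presentations of $U$ (Theorem~\ref{thm:patterns}). For the standard presentation we get a Shavrukov theorem: the r.e.\ subalgebras of its interpretability algebra are the r.e.\ $\ILP$-algebras with a disjunction property (Theorem~\ref{thm:ilp}).
\item The principles that are \emph{true} for all sound theories are those of $\All$ plus reflection. They are not the true principles of any one sound theory (Theorem~\ref{thm:true}).
\end{enumerate}

As in \cite{JV,Ned}, a theory comes with a formula that defines its axioms. The presentations in item~1 are not the usual ones, and for $\PA$ or $\IS$ they cannot be. In particular, we say nothing about the logic of the usual presentation of $\IDO$.

The construction builds on earlier ideas. It uses a Solovay function \cite{Sol}. Steering such a function by two kinds of proofs, through Friedman's characterization of interpretability, goes back to Visser \cite{Vis90}. Trees with hidden nodes, and their realization by non-standard axioms, are due to Nedeljkovic \cite[Sections 5 and 7]{Ned}. Letting the function enter better and better finite approximations of an r.e.\ modal theory comes from \cite{Sha93,Zam}.

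\section{Interpretability logics}

\subsection{Syntax and conventions}

Modal formulas are built from $\bot$ and variables $p_0,p_1,\dots$ by $\to$ and $\rhd$. We write $\Box A$ for $\neg A\rhd\bot$ and $\Diamond A$ for $\neg\Box\neg A$. A \emph{$\rhd$-formula} is a formula $A\rhd B$, and $A$ is its \emph{antecedent}. For the axioms of the basic logic $\IL$ and the reading conventions, see \cite{GJ}. We shall meet three further schemata.
\begin{itemize}
\item[$\mathsf M$] $A\rhd B\to A\wedge\Box C\rhd B\wedge\Box C$
\item[$\mathsf P$] $A\rhd B\to\Box(A\rhd B)$
\item[$\mathsf{P_0}$] $A\rhd\Diamond B\to\Box(A\rhd B)$
\end{itemize}
The first two axiomatize $\ILM$ and $\ILP$ over $\IL$. The logic $\All$ contains $\IL$ and $\mathsf{P_0}$ \cite{JV}.

Let $L$ be $\All$ or $\ILP$. An \emph{$L$-theory} is a set of formulas that contains $L$ and is closed under Modus Ponens and Necessitation. It need not be closed under substitution. A maximal $L$-consistent set is \emph{reflexive} if it contains all formulas $\Box A\to A$. Such a set never contains both $A$ and $A\rhd\bot$.

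\subsection{Semantics}

A \emph{Veltman frame} $\tst{W,R,S}$ has a transitive, conversely well-founded relation $R$ and, for each $x$, a preorder $S_x$ on $R[x]=\{y\mid xRy\}$ such that $xRyRz$ implies $yS_xz$. A point $x$ forces $A\rhd B$ if every $y\in R[x]$ that forces $A$ has an $S_x$-successor that forces $B$. In an \emph{$\ILM$-frame}, $yS_xzRu$ implies $yRu$. In an \emph{$\ILP$-frame}, $xRyRzS_xu$ implies $zS_yu$. Two frames on the same set are intersected relation by relation.

\begin{theorem}\label{thm:cited}\leavevmode
\begin{enumerate}
\item \textup{(Nedeljkovic \cite[Theorem A]{Ned})} $\All$ is decidable. It is the set of formulas valid on all intersections of a finite $\ILM$-frame with a finite $\ILP$-frame on the same set.
\item \textup{(de Jongh and Veltman \cite{JoVe})} $\ILP$ is the set of formulas valid on all finite $\ILP$-frames.
\end{enumerate}
\end{theorem}

We need these models in a shape that is closer to arithmetic.

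\begin{definition}
A \emph{Friedman tree}, or just a \emph{tree}, is a finite rooted tree with strict order $<$ and the following extra structure. The nodes at even distance from the root are called \emph{worlds}, and the others \emph{joints}. Each world forces a finite set of variables. There is a relation ``$x$ \emph{sees} $y$'' between worlds such that
\begin{enumerate}
\item if $x$ sees $y$, then $x<y$;
\item if $x<y$ and $y$ sees $z$, then $x$ sees $z$;
\item the root sees all other worlds.
\end{enumerate}
The tree is \emph{full} if every world sees all worlds above it. We put $x\Vdash A\rhd B$ if, for every joint $e>x$,
\begin{equation}\label{eq:force}
\text{if $x$ sees some $y>e$ with $y\Vdash A$, then $x$ sees some $z>e$ with $z\Vdash B$.}
\end{equation}
\end{definition}

``Above'' and ``below'' are always meant strictly. Between two comparable worlds there is a joint. Hence, if $x\Vdash A\rhd B$, then \eqref{eq:force} holds for \emph{every} node $e\geq x$. Also, $x\Vdash\Box A$ iff $A$ holds at all worlds that $x$ sees.

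\begin{lemma}\label{lem:trees}
A formula outside $\All$ fails at the root of some tree. A formula outside $\ILP$ fails at the root of some full tree.
\end{lemma}

\begin{proof}
Let the formula fail at a point $x_0$ of a model on the intersection $\tst{W,R,S}$ of a finite $\ILM$-frame $\tst{W,R^M,S^M}$ and an $\ILP$-frame $\tst{W,R^P,S^P}$. We disregard variables that do not occur in the formula. We build a tree whose worlds are labeled by points, starting with a root labeled $x_0$. The labels $x_0,\dots,x_n$ along any branch will satisfy
\begin{equation}\label{eq:branch}
x_0R^Px_1R^P\cdots R^Px_n\qquad\text{and}\qquad R[x_0]\supseteq\dots\supseteq R[x_n].
\end{equation}
The last world on this branch gets one child $e$ for each $y\in R[x_n]$. For this joint put
\[
Z_n(e)=S_{x_n}[y],\qquad Z_j(e)=S_{x_j}[Z_{j+1}(e)]\quad(j<n).
\]
Then $Z_j(e)$ is an $S_{x_j}$-closed subset of $R[x_j]$, and by \eqref{eq:branch} we have $y\in Z_n(e)\subseteq\dots\subseteq Z_0(e)$. The joint $e$ gets one child with label $z$ for each $z\in Z_0(e)$. The world labeled $x_j$ on the branch sees this child iff $z\in Z_j(e)$. A world forces the same variables as its label.

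\begin{claim}\label{cl:one}
If $z\in Z_0(e)$, then $x_nR^Pz$ and $R[z]\subseteq Z_n(e)$.
\end{claim}
There is a chain $yS_{x_n}y_nS_{x_{n-1}}\cdots S_{x_0}y_0=z$. By the $\ILP$ condition, each step in turn is an $S^P_{x_n}$-step. So $yS^P_{x_n}z$, and in particular $x_nR^Pz$. Let $zRu$. Then $zS^P_{x_n}u$, so $yS^P_{x_n}u$. The $\ILM$ condition, applied backwards along the chain, gives $yR^Mu$, so $yS^M_{x_n}u$. Thus $u\in Z_n(e)$, which proves the claim.

By Claim~\ref{cl:one}, \eqref{eq:branch} is preserved. So the construction stops, and we have a tree.

\begin{claim}\label{cl:two}
The labels of the worlds above $e$ that are seen by the world labeled $x_j$ on the branch are exactly the elements of $Z_j(e)$.
\end{claim}
The children of $e$ provide all these labels. For the converse it suffices to show that $Z_j(e')\subseteq Z_j(e)$ for $j\leq n$ whenever $e'$ is a grandchild of $e$. Claim~\ref{cl:one} gives $Z_{n+1}(e')\subseteq Z_n(e)$. The inclusions follow by downward induction on $j$, since $Z_j(e)$ is $S_{x_j}$-closed.

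Now every world forces the same formulas as its label, by induction on formulas. If $x_j\Vdash A\rhd B$, then \eqref{eq:force} holds by Claim~\ref{cl:two} and the closure of $Z_j(e)$. If $y$ witnesses $x_n\nVdash A\rhd B$, then the joint made for $y$ violates \eqref{eq:force}.

For $\ILP$, apply the construction to a finite $\ILP$-frame. The first step in the proof of Claim~\ref{cl:one} now gives $Z_0(e)=Z_n(e)$. This implies the claim, and shows that the tree is full.
\end{proof}

\subsection{Arithmetic}

A \emph{(reasonable) theory} is an extension of $\mathsf S^1_2$ in the language of arithmetic, given by a $\Delta^b_1$ definition of its axioms. Examples are the usual versions of $\IDO$, $\IS$ and $\PA$. A \emph{presentation} of $T$ is a theory with the same theorems as $T$. A finitely axiomatized theory has a \emph{standard} presentation, namely its list of axioms.

A \emph{realization} $*$ \emph{over $T$} assigns sentences to the variables. It commutes with the connectives, and $(A\rhd B)^*$ is the sentence ``$T+A^*$ interprets $T+B^*$''. We put
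\[
\Th(T,*)=\{A\mid T\vdash A^*\}.
\]
Then $\IL(T)$ is the intersection of these sets over all $*$, and $\All\subseteq\IL(T)$. The \emph{interpretability algebra} of $T$ is its Lindenbaum algebra with the operation $\rhd$. To say that $\Gamma=\Th(T,*)$ is to say that $*$ embeds the algebra of modal formulas modulo $\Gamma$ into the interpretability algebra of $T$.

Let $\EA$ be a finite axiomatization of $\mathsf I\Delta_0+\exp$, and let $\iota$ be a single sentence that axiomatizes $\IS$. All our reasoning about interpretability takes place in $\IS$. There the usual formalizations of interpretability agree, and theories with the same theorems are interchangeable.

For a finite set $V$ of sentences, $\cf_V\varphi$ says that $\varphi$ has a cut-free proof from assumptions in $V$. Free variables under $\cf$ or $\Box$ are understood to be replaced by numerals. We use three known facts.

\begin{fact}\label{fact:cutfree}
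Let $\sigma(\vec v)$ be a $\Sigma_1$-formula, and let $\IS\vdash\sigma(\vec v)\wedge\varphi(\vec v)\to\psi(\vec v)$. Then $\EA$ proves: for all $\vec v$ and all finite $V\ni\iota$, if $\sigma(\vec v)$ and $\cf_V\varphi(\vec v)$, then $\cf_V\psi(\vec v)$.
\end{fact}

Indeed, formalized $\Sigma_1$-completeness and the given proof introduce only cuts of a fixed complexity, and $\EA$ can eliminate those. See \cite[Section V.5]{HP} and \cite{Vis90}.

\begin{fact}[Friedman's characterization]\label{fact:friedman}
$\IS$ proves: for all finite $V\ni\iota$ and all sentences $\varphi,\psi$,
\[
V+\varphi\text{ interprets }V+\psi\quad\text{iff}\quad\Box_{\EA}(\cf_V\neg\psi\to\cf_V\neg\varphi).
\]
\end{fact}

See \cite{Smo} for Friedman's theorem, and \cite{Vis90,Vis98} for its formalization. Both directions are primitive recursive transformations of proofs, uniform in $V$, $\varphi$ and $\psi$.

\begin{fact}[See \cite{Bek}]\label{fact:refl}
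$\IS$ proves uniform $\Pi_2$-reflection for $\EA$.
\end{fact}

\section{General exposition of the construction method}

Fact~\ref{fact:friedman} explains the two kinds of nodes. Worlds stand for models of the theory at hand. Joints stand for models of $\EA$, and the worlds above a joint are the ones that it regards as cut-free consistent. A Solovay function will therefore move to a world on finding a cut-free proof, and to a joint on finding an $\EA$-proof. When it reaches a world $x$, the theory receives a new axiom, which says that the function ends at a world seen by $x$. In the standard model the function never moves, so no axiom is really added.

Three things are needed to get beyond a single tree over a finite theory.

First, the function waits at an origin, and at time $t$ it is offered a tree $G_t$. The trees on offer keep changing, so a proof about one particular node may come too late. For this reason moves are triggered by proofs about \emph{sets} of nodes, which are described by modal formulas.

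Second, Fact~\ref{fact:friedman} is about finite theories. So we stop enumerating the axioms of $T$ when the function leaves the origin, and we add $\iota$ at that moment. From then on the theory is finitely axiomatized and strong enough, whatever $T$ was.

Third, to embed an algebra in that of $T$ itself, we must also control the models in which the function never moves. This is postponed to Section~\ref{sec:finite}.

\section{The construction method}\label{sec:method}

\subsection{Preparing the construction}

Fix a theory $T$ such that $T+\IS$ is $\Sigma_1$-sound. The input of the construction consists of two elementary sequences:
\begin{itemize}
\item finite sets of sentences $T_0\subseteq T_1\subseteq\cdots$, whose union axiomatizes $T$;
\item trees $G_0,G_1,\dots$, which we treat as disjoint.
\end{itemize}
We require $\EA$ to prove that the $T_t$ are increasing sets of sentences and that the $G_t$ are trees.

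A \emph{position} is a node of some $G_t$ other than its root. For a position $a$ in $G_t$ put $V_a=T_t\cup\{\iota\}$. We add an \emph{origin} $o$, which lies below all positions and sees every position that is a world. In the next two definitions, worlds and joints are understood to be positions.

\begin{definition}[Tests]
Let $x$ be the origin or a world.
\begin{itemize}
\item $\tst{x,A}$ is the set of worlds that are seen by $x$ and force $A$.
\item $\tst{x,A,B}$ is the set of joints above $x$ that lie below some member of $\tst{x,A}$ and below no member of $\tst{x,B}$.
\end{itemize}
These sets are called \emph{tests}. They are coded by the tuples that name them, and membership is elementary.
\end{definition}

So a world $x$ forces $A\rhd B$ iff $\tst{x,A,B}$ is empty. The root of $G_t$ forces $A\rhd B$ iff $\tst{o,A,B}$ has no member in $G_t$.

\begin{definition}[The function $h$]
By the fixed point lemma we define an elementary function $h$ together with the formulas
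\[
\Lim(c):=\exists t\,\bigl(h(t)\in c\wedge\forall s{>}t\ h(s)=h(t)\bigr),\qquad\Rest:=\forall t\ h(t)=o.
\]
Put $h(0)=o$. A \emph{move at time $t$} is a triple $(q,c,a)$ such that
\begin{enumerate}
\item $q,c\leq t$, $c$ is a test, and $a$ is a member of $c$ above $h(t)$;
\item if $h(t)=o$, then $a$ lies in $G_t$;
\item if $a$ is a world, then $q$ is a cut-free proof of $\neg\Lim(c)$ from assumptions in $V_a$;
\item if $a$ is a joint, then $q$ is an $\EA$-proof of $\neg\Lim(c)$.
\end{enumerate}
If there is a move at time $t$, then $h(t+1)$ is the last component of the least one. Otherwise $h(t+1)=h(t)$.
\end{definition}

Provably in $\EA$, the function $h$ only goes up, and stays in the tree that it first enters. We do not assume that $\EA$ proves the existence of a limit. The next lemma takes the place of that.

\begin{lemma}\label{lem:EA}
$\EA$ proves the following.
\begin{enumerate}
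\item Let $h(t)=a\neq o$, and let $c=\tst{x,A}$. Then $\cf_{V_a}\neg\Lim(c)$ iff there is $s\geq t$ such that no member of $c$ lies above $h(s)$.
\item If $h$ has a limit $a\in\tst{x,A,B}$, then $\cf_{V_a}\neg\Lim\tst{x,B}$ holds and $\cf_{V_a}\neg\Lim\tst{x,A}$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Reason in $\EA$. Let $q$ witness $\cf_{V_a}\neg\Lim(c)$. At each time $s\geq\max(t,q,c)$ at which a member of $c$ lies above $h(s)$ there is a move, so $h$ goes up. The number of consecutive such times is bounded by the size of the tree. This gives one direction of item~1.

Conversely, let no member of $c$ lie above $b=h(s)$. Suppose first that $b\notin c$. The $\Sigma_1$-statement ``$h$ visits a position outside $c$ that has no member of $c$ above it'' implies $\neg\Lim(c)$. So Fact~\ref{fact:cutfree} gives $\cf_{V_a}\neg\Lim(c)$.

Suppose next that $b\in c$. Then $b$ is a world, and it was reached by a move $(q,d,b)$. Hence $\cf_{V_a}\neg\Lim(d)$. The $\Sigma_1$-statement ``$h$ visits a member of $d$ that has no member of $c$ above it'', together with $\neg\Lim(d)$, implies $\neg\Lim(c)$. Again Fact~\ref{fact:cutfree} applies.

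For item~2, apply item~1 at a time when $h$ has reached its limit.
\end{proof}

\begin{lemma}\label{lem:limit}\leavevmode
\begin{enumerate}
\item $\IS$ proves: if $\neg\Rest$, then $h$ has a limit, and this limit is a world.
\item $\Rest$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
Reason in $\IS+\neg\Rest$. The visited positions form a bounded $\Sigma_1$-set, so there is a highest one, $a$. It is the limit. Let it be reached by the move $(q,c,a)$, so that $\Lim(c)$ holds. If $a$ were a joint, we would have $\Box_{\EA}\neg\Lim(c)$, contrary to Fact~\ref{fact:refl}.

Suppose that $\Rest$ is false, and take $(q,c,a)$ as above in the standard model. Then $V_a$ proves $\neg\Lim(c)$, and it proves that $h$ visits $a\in c$. So it proves the false $\Sigma_1$-sentence that $h$ visits a position above $a$. But $V_a$ is a subtheory of $T+\IS$.
\end{proof}

\begin{definition}
A theory $\tau$ \emph{fits} the construction if $\IS$ proves:
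\begin{enumerate}
\item if $\Rest$, then $\tau$ has the same theorems as $\bigcup_tT_t$;
\item if $h$ has limit $x\neq o$, then $\tau$ has the same theorems as $V_x+\Lim\tst{x,\top}$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:limit}, a theory that fits is a presentation of $T$.

\begin{lemma}\label{lem:fit}
Some theory fits. If $T$ is a finite extension of $\IS$, all $T_t$ are its list of axioms, and $\EA$ proves that all $G_t$ are full, then the standard presentation of $T$ fits.
\end{lemma}

\begin{proof}
Enumerate axioms as follows. At time $t$, list $T_t$ if $h(t)=o$. If $h(t)=a\neq o$, list $V_a$, and also $\Lim\tst{a,\top}$ if $a$ is a world. Pad each axiom with the computation that lists it (Craig's trick). This gives a $\Delta_1^b$ definition $\tau$, which $\IS$ proves to be equivalent to the enumeration.

The first condition is clear. For the second, reason in $\IS$ and let $x$ be the limit. The listed axioms are those of $V_x$ and the sentences $\Lim\tst{y,\top}$ for the visited worlds $y\leq x$. For such $y$ we have $\tst{x,\top}\subseteq\tst{y,\top}$. This is an elementary fact about one tree, so $V_x$ proves it. Hence all these sentences follow from $V_x+\Lim\tst{x,\top}$.

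For the last statement, we must show in $\IS$ that $V_x\vdash\Lim\tst{x,\top}$ when $x$ is the limit. As in the previous proof, $V_x$ proves that $h$ visits a position above $x$. By Lemma~\ref{lem:limit}, it proves that the limit is a world above $x$. In a full tree, $x$ sees all of those.
\end{proof}

\subsection{The main lemma}

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\tau$ fit, and let $*$ be a realization over $\tau$ of the form
\[
p^*=\Lim\tst{o,p}\vee(\Rest\wedge\rho_p),
\]
where the $\rho_p$ are arbitrary sentences. Then for every formula $A$ we have the following.
\begin{enumerate}
\item $\IS\vdash\neg\Rest\to(A^*\leftrightarrow\Lim\tst{o,A})$.
\item If $\tst{o,A}$ has a member in infinitely many $G_t$, then $T+\iota+\Lim\tst{o,A}$ is consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove item~1 by induction on the formula. By Lemma~\ref{lem:limit}, it says that $A^*$ holds iff the limit forces $A$. So variables and Boolean connectives are immediate.

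For $A\rhd B$, reason in $\IS$. Let the world $x$ be the limit, and put $V=V_x$. By the induction hypothesis, $V+\Lim\tst{x,\top}$ proves $A^*\leftrightarrow\Lim\tst{x,A}$. Since $\tau$ fits, $\tau+A^*$ has the same theorems as $V+\Lim\tst{x,A}$. The same goes for $B$. By Fact~\ref{fact:friedman}, $(A\rhd B)^*$ holds iff $\EA$ proves
\begin{equation}\label{eq:main}
\cf_V\neg\Lim\tst{x,B}\to\cf_V\neg\Lim\tst{x,A}.
\end{equation}

Suppose that $x\Vdash A\rhd B$. By $\Sigma_1$-completeness, $\EA$ proves this, and it proves that $h$ visits $x$. Reason in $\EA$, and assume $\cf_V\neg\Lim\tst{x,B}$. By Lemma~\ref{lem:EA}, $h$ visits some $w\geq x$ that has no member of $\tst{x,B}$ above it. By \eqref{eq:force}, no member of $\tst{x,A}$ lies above $w$. So Lemma~\ref{lem:EA} gives $\cf_V\neg\Lim\tst{x,A}$. Thus $\EA$ proves \eqref{eq:main}.

Suppose that $x\nVdash A\rhd B$. Then $\tst{x,A,B}$ has a member, and $V_a=V$ for all its members $a$. If $\EA$ proved \eqref{eq:main}, then by Lemma~\ref{lem:EA} it would prove $\neg\Lim\tst{x,A,B}$. There would then be a move at every sufficiently late time, although $x$ is the limit. So $\EA$ does not prove \eqref{eq:main}.

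For item~2, suppose that the theory is inconsistent. Then there is one cut-free proof of $\neg\Lim\tst{o,A}$ whose assumptions lie in $T_t\cup\{\iota\}$ for all large $t$. So there is a move at some time, contrary to Lemma~\ref{lem:limit}.
\end{proof}

\section{The logic $\All$}

Our first application is the following theorem. Its hypothesis holds for every sound theory.

\begin{theorem}\label{thm:universal}
Let $T+\IS$ be $\Sigma_1$-sound. There are a presentation $\tau$ of $T$ and a recursive realization $*$ with the following properties.
\begin{enumerate}
\item $\IL(\tau)=\Th(\tau,*)=\All$.
\item For every r.e.\ $\All$-theory $\Gamma$ there is a sentence $\sigma$ such that
\[
\Gamma=\{A\mid T+\sigma\vdash A^*\}.
\]
This holds whether $*$ is taken over $\tau$ or over $\tau+\sigma$.
\end{enumerate}
\end{theorem}

\subsection{Preparations}

Let $W_e$ be the $e$-th r.e.\ set of formulas. For each $e$ we run a search that produces pairs $(F_k,D_k)$. Here $F_k$ is a finite list of trees, and $D_k$ is a finite set of formulas that hold at all worlds of these trees. We start with $F_0=D_0=\varnothing$. Given $(F_k,D_k)$, we look for a pair $(F_{k+1},D_{k+1})$ of this kind such that
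\begin{enumerate}
\item $D_k\subseteq D_{k+1}\subseteq W_e$;
\item $D_{k+1}$ contains everything enumerated into $W_e$ within $k$ steps;
\item each of the first $k$ formulas is in $D_{k+1}$ or fails at some world in $F_{k+1}$.
\end{enumerate}

\begin{lemma}\label{lem:search}
If $W_e$ is an $\All$-theory, then every step of the search succeeds.
\end{lemma}

\begin{proof}
Take a finite $D_{k+1}\subseteq W_e$ that satisfies the first two conditions and contains those of the first $k$ formulas that are in $W_e$. Let $\theta$ be its conjunction. If $A\notin W_e$, then $\theta\wedge\Box\theta\to A$ is not in $\All$. By Lemma~\ref{lem:trees}, there is a tree whose root forces $\theta\wedge\Box\theta\wedge\neg A$. All its worlds force $\theta$. Let $F_{k+1}$ contain such a tree for each $A\notin W_e$ among the first $k$ formulas.
\end{proof}

Add new variables $q_0,q_1,\dots$, which serve only as tags. The tree $G_t$ has a root with a single child. For each $e\leq t$, take the last list that the $e$-th search has produced within $t$ steps, and attach its trees to this child. Let $q_e$ hold exactly at the worlds of these trees, and let the new root see all other worlds. At the old worlds, forcing of untagged formulas is unchanged.

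Let $T_t$ consist of the axioms of $T$ with code below $t$. Take a fitting $\tau$, and let $*$ be as in the Main Lemma, with all $\rho_p$ equal to $\bot$.

\subsection{Arithmetical completeness}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We begin with item~2. Let $\Gamma=W_e$, and put
\[
\sigma:=\iota\wedge\Lim\tst{o,q_e}.
\]

Let $A\in\Gamma$. By Lemma~\ref{lem:search}, $A$ enters one of the sets $D_k$ at some time $t_0$. The search checks that these sets increase and hold throughout the accompanying trees. So $\EA$ proves that, for all $t\geq t_0$, every world of $G_t$ that forces $q_e$ forces $A$. It also proves the true sentence $h(t_0)=o$. Hence $\sigma\vdash\Lim\tst{o,A}$, and the Main Lemma gives $\sigma\vdash A^*$.

Let $A\notin\Gamma$. By Lemma~\ref{lem:search}, $\tst{o,q_e\wedge\neg A}$ has a member in $G_t$ for all large $t$. By the Main Lemma, $T+\iota+\Lim\tst{o,q_e\wedge\neg A}$ is consistent and proves $\sigma\wedge\neg A^*$. So $T+\sigma\nvdash A^*$.

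So far $*$ was taken over $\tau$. Write $A^\dagger$ for the translation over $\tau+\sigma$. Reason from $\sigma$, and let $x$ be the limit. All worlds that $x$ sees force $q_e$, so $V_x+\Lim\tst{x,\top}\vdash\sigma$. Thus $\sigma$ proves that $\tau$ and $\tau+\sigma$ have the same theorems. It follows by induction that $\sigma\vdash A^*\leftrightarrow A^\dagger$ for all $A$. In the step for $\rhd$, we use that the equivalences for the two arguments are, provably, theorems of $\tau+\sigma$.

For item~1, note that $\All\subseteq\IL(\tau)\subseteq\Th(\tau,*)$. The remaining inclusion follows from item~2 with $\Gamma=\All$, which is r.e.\ by Theorem~\ref{thm:cited}.
\end{proof}

\begin{corollary}\label{cor:rep}
A set of formulas is of the form $\Th(T,*)$, for some theory $T$ and some recursive realization $*$, iff it is an r.e.\ $\All$-theory. Moreover, with $\tau$ as in Theorem~\ref{thm:universal}, the interpretability algebra of every theory embeds recursively into that of a finite extension of $\tau$.
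\end{corollary}

\begin{proof}
Each such $\Th(T,*)$ is an r.e.\ $\All$-theory, and Theorem~\ref{thm:universal} gives the converse. For the second statement, apply the theorem to $\Th(T,*)$, where $*$ lists all sentences.
\end{proof}

In particular, every r.e.\ logic that extends $\All$ is an interpretability logic with restricted realizations, in the sense of Icard and Joosten \cite{IJ}. One restricts the realizations over $\tau+\sigma$ to the sentences $A^\dagger$.

\begin{remark}
For $T=\IS$ no padding is needed. Take $T_t=\{\iota\}$, and let $\varphi(v)$ say ``if $h(v)$ is a world, then $\Lim\tst{h(v),\top}$''. By formalized $\Sigma_1$-completeness and the proof of Lemma~\ref{lem:fit}, the theory $\IS+\{\varphi(\overline n)\mid n\in\omega\}$ fits, with the obvious definition of its axioms. So $\All$ is the logic of a theory given by the numerical instances of one formula.
\end{remark}

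\section{Finitely axiomatized theories}\label{sec:finite}

Throughout this section, $U$ is a $\Sigma_1$-sound finitely axiomatized extension of $\IS$. We now realize modal theories in $U$ itself, without passing to an extension. The \emph{pattern} of a realization $*$ is the set of $\rhd$-formulas $A\rhd B$ for which $(A\rhd B)^*$ is true. The pattern determines which $A^*$ are provable, since $\Box A$ is a $\rhd$-formula.

\begin{theorem}\label{thm:patterns}
Let $P$ be the set of $\rhd$-formulas in a reflexive maximal $\All$-consistent set $u$, and suppose that $P$ is r.e. Then $P$ is the pattern of a recursive realization over some presentation of $U$. If $\ILP\subseteq u$, one can take the standard presentation.

If $U$ is sound, these conditions on $P$ are also necessary, in both cases.
\end{theorem}

\begin{theorem}\label{thm:ilp}
Give $U$ its standard presentation. A set $\Gamma$ equals $\Th(U,*)$ for some recursive realization $*$ iff it is an r.e.\ $\ILP$-theory such that
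\begin{enumerate}
\item if a (possibly empty) disjunction of $\rhd$-formulas is in $\Gamma$, then so is one of the disjuncts;
\item if $\Box A\in\Gamma$, then $A\in\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Overview of difficulties}

When $h$ rests, the origin should behave like the roots of the trees $G_t$. These roots need not agree with each other. We can make the $\rhd$-formulas that they force settle down, because $P$ is r.e. We cannot do so for the variables, and we shall follow a cofinal subsequence instead.

Moreover, $U$ need not prove that $P$ has the properties we assume. We therefore pass to a new tree only after checking that it coheres with the previous one. In a non-standard model the search for the next tree may fail, and then the last tree stays on offer.

\subsection{Invariants}

Let every $T_t$ be the list of axioms of $U$, and write $\cf$ for $\cf_{U\cup\{\iota\}}$. Let $r_t$ be the root of $G_t$. Along with the trees we take an elementary sequence of finite sets $\Phi_t$ of $\rhd$-formulas, and we let $P_t$ consist of the members of $\Phi_t$ that $r_t$ forces. We assume that $\EA$ proves the following invariants.
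\begin{itemize}
\item[$\mathcal I_1$] $\Phi_t\subseteq\Phi_{t+1}$ and $P_t\subseteq P_{t+1}$.
\item[$\mathcal I_2$] If $A\rhd B\in\Phi_t$, then $A\rhd\bot\in\Phi_t$.
\item[$\mathcal I_3$] If $A\rhd\bot\in P_t$, then $r_t\nVdash A$.
\end{itemize}
A formula is \emph{covered} if each of its subformulas of the form $A\rhd B$ lies in some $\Phi_t$.

We define sentences $\rho_i$ by recursion on $i$. Call $t$ \emph{$i$-good} if $(r_t\Vdash p_j)\leftrightarrow\rho_j$ holds for all $j<i$. Let $\rho_i$ say that there are arbitrarily large $i$-good $t$ with $r_t\Vdash p_i$. By external induction on $i$, $\EA$ proves that there are arbitrarily large $i$-good $t$. Indeed, under $\rho_i$ the induction step is immediate, and under $\neg\rho_i$ every sufficiently large $i$-good $t$ is $(i+1)$-good.

Let $\tau$ fit, and let $*$ be the realization of the Main Lemma with $\rho_{p_i}=\rho_i$. It is recursive.

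\subsection{A truth lemma at the origin}

\begin{lemma}\label{lem:origin}
Let $C$ be covered, with variables among $p_0,\dots,p_{i-1}$. Then $\IS+\Rest$ proves
\begin{equation}\label{eq:origin}
C^*\leftrightarrow r_t\Vdash C\quad\text{for all sufficiently large $i$-good $t$.}
\end{equation}
If $C$ is a $\rhd$-formula, it also proves $C^*\leftrightarrow\exists t\ C\in P_t$.
\end{lemma}

\begin{proof}
We use induction on $C$. Variables and Boolean connectives are immediate, so let $C$ be $A\rhd B$. Provably, $C\in\Phi_t$ for all large $t$. By $\mathcal I_1$, \eqref{eq:origin} therefore follows from the second statement, which we now prove.

We first note that
\begin{equation}\label{eq:refute}
\IS\vdash\exists s\,(h(s)=o\wedge A\rhd\bot\in P_s)\to\neg A^*.
\end{equation}
For, given such an $s$, no world of any $G_t$ with $t\geq s$ forces $A$, by $\mathcal I_1$ and $\mathcal I_3$. Under $\neg\Rest$ the Main Lemma gives $\neg A^*$. Under $\Rest$ the induction hypothesis does.

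Next, $\Lim\tst{o,D}$ implies the $\Sigma_1$-sentence $\neg\Rest$. So by the Main Lemma and Fact~\ref{fact:cutfree}, for each formula $D$, $\EA$ proves
\begin{equation}\label{eq:transfer}
\cf\neg D^*\to\cf\neg\Lim\tst{o,D},\qquad
\neg\Rest\wedge\cf\neg\Lim\tst{o,D}\to\cf\neg D^*.
\end{equation}

Now reason in $\IS+\Rest$. Then $\tau$ has the same theorems as $U$. By Fact~\ref{fact:friedman}, $C^*$ holds iff $\EA$ proves $\cf\neg B^*\to\cf\neg A^*$.

Suppose that $C\in P_t$. Then $\EA$ proves that $C\in P_t$ and that $h(t)=o$. Reason in $\EA$, and assume $\cf\neg B^*$. By \eqref{eq:transfer} we have $\cf\neg\Lim\tst{o,B}$. There are two cases.

\emph{Case 1: $h$ leaves the origin.} It enters some $G_s$ with $s\geq t$, and $r_s\Vdash A\rhd B$. By Lemma~\ref{lem:EA}, $h$ visits a position above which no world forces $B$. As $r_s$ sees all other worlds of $G_s$, no world above this position forces $A$. Lemma~\ref{lem:EA} and \eqref{eq:transfer} give $\cf\neg A^*$.

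\emph{Case 2: $h$ rests.} Take $s\geq t$ larger than the code of $\tst{o,B}$ and than a cut-free proof of $\neg\Lim\tst{o,B}$. There is no move at time $s$, so no world above $r_s$ forces $B$. Since $r_s\Vdash A\rhd B$, we get $r_s\Vdash A\rhd\bot$. By $\mathcal I_2$, $A\rhd\bot\in P_s$. Now \eqref{eq:refute} and Fact~\ref{fact:cutfree} give $\cf\neg A^*$.

So $\EA$ proves the implication, and $C^*$ holds.

Suppose finally that $C$ is in no $P_t$. Then $\tst{o,A,B}$ has a member in $G_t$ for all large $t$. By Lemma~\ref{lem:EA} and \eqref{eq:transfer},
\[
\EA\vdash\Lim\tst{o,A,B}\to\cf\neg B^*\wedge\neg\cf\neg A^*.
\]
If $C^*$ held, $\EA$ would prove $\neg\Lim\tst{o,A,B}$. Then there would be a move, contrary to $\Rest$.
\end{proof}

\subsection{Rounding up}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
We search for successive pairs $(G,\Phi)$, starting with the one-point tree and the empty set. At step $k$ we look for a pair $(G',\Phi')$ that satisfies the invariants with respect to the current pair. Writing $P'$ for the set of members of $\Phi'$ forced at the root of $G'$, we also demand that
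\begin{enumerate}
\item $\Phi'$ contains the first $k$ $\rhd$-formulas;
\item $P'\subseteq P$, and $P'$ contains everything enumerated into $P$ within $k$ steps.
\end{enumerate}
If $\ILP\subseteq u$, we demand in addition that $G'$ is full.

Every step succeeds. Choose a finite $\Phi'\supseteq\Phi$ that satisfies $\mathcal I_2$ and contains the first $k$ $\rhd$-formulas and the part of $P$ enumerated so far. Since $u$ is consistent, Lemma~\ref{lem:trees} gives a tree $G'$, full if required, whose root agrees with $u$ on the members of $\Phi'$ and on their antecedents. Then $P'=P\cap\Phi'$, which yields $\mathcal I_1$ and the second demand. The reflexivity of $u$ yields $\mathcal I_3$.

Let $(G_t,\Phi_t)$ be the last pair found within $t$ steps of computation. The search checks the invariants, and fullness if required, so $\EA$ proves them. Every formula is covered, and $\bigcup_tP_t=P$. As $\IS+\Rest$ is true, Lemma~\ref{lem:origin} shows that the pattern of $*$ is $P$. In the case of $\ILP$, the standard presentation fits by Lemma~\ref{lem:fit}.

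For necessity, let $U$ be sound, and let $*$ be a recursive realization over a presentation of $U$. Then $u=\{A\mid A^*\text{ is true}\}$ is a reflexive maximal $\All$-consistent set. It contains $\ILP$ if the presentation is standard. Its $\rhd$-formulas form an r.e.\ set, because interpretability between finitely axiomatized theories is r.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ilp}]
The set $\Th(U,*)$ is an r.e.\ $\ILP$-theory. Each $(A\rhd B)^*$ is equivalent in $\IS$ to a $\Sigma_1$-sentence. So both conditions follow from the $\Sigma_1$-soundness and $\Sigma_1$-completeness of $U$.

Conversely, let $\Gamma$ be as described. By the first condition,
\[
\Gamma\cup\{\neg(A\rhd B)\mid A\rhd B\notin\Gamma\}
\]
extends to a maximal $\ILP$-consistent set $u$. It has the same $\rhd$-formulas as $\Gamma$, so these form an r.e.\ set. By the second condition, $u$ is reflexive. Take $*$ from Theorem~\ref{thm:patterns}. Then $U\vdash A^*$ iff $(\Box A)^*$ is true, iff $\Box A\in\Gamma$, iff $A\in\Gamma$.
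\end{proof}

The criterion in Theorem~\ref{thm:ilp} does not mention $U$. Applying it to a realization that lists all sentences, we get the following.

\begin{corollary}
Any two $\Sigma_1$-sound finitely axiomatized extensions of $\IS$, with their standard presentations, have interpretability algebras that embed recursively into each other.
\end{corollary}

\section{The logic $\All^\omega$}

A \emph{true principle} of a theory is a formula that is true under every realization over that theory. Let $\All^\omega$ be the closure under Modus Ponens of $\All$ and the schema $\Box A\to A$. Our last theorem shows that the first item of Theorem~\ref{thm:universal} has no counterpart for truth.

\begin{theorem}\label{thm:true}
The true principles common to all sound theories are exactly the members of $\All^\omega$. But every sound theory has a true principle outside $\All^\omega$.
\end{theorem}

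\begin{lemma}\label{lem:constant}
Let $A$ hold at the root of a tree $G$. Suppose that, for each subformula $C\rhd D$ of $A$, if the root forces $C$ then so does some other world. Then $A^*$ is true for some realization over a presentation of $\IS$.
\end{lemma}

\begin{proof}
Let $\Phi$ consist of these subformulas $C\rhd D$ and the corresponding formulas $C\rhd\bot$. The constant sequence $(G,\Phi)$ satisfies the invariants, and $A$ is covered. Apply Lemma~\ref{lem:origin} with $U=\IS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Members of $\All^\omega$ are clearly true principles of every sound theory. If $A\notin\All^\omega$, then $\neg A$ belongs to a reflexive maximal $\All$-consistent set $u$. By Lemma~\ref{lem:trees}, there is a tree whose root agrees with $u$ on $A$, and on $C$ and $C\rhd\bot$ for all subformulas $C\rhd D$ of $A$. By reflexivity, Lemma~\ref{lem:constant} applies to $\neg A$. This proves the first statement.

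For the second, take distinct variables $p$ and $q$, and put
\begin{align*}
A_1&:=(q\rhd\Diamond\top)\wedge\Diamond(\Box\Box\bot\wedge\Diamond q),\\
A_2&:=(\Diamond\top\rhd\Diamond p)\wedge(\Diamond\top\rhd\Diamond\neg p)\wedge\Box(\Box\Box\bot\to\Box p\vee\Box\neg p).
\end{align*}
We describe two trees. In both, every world that is not a leaf has a single child.

In the first, the root has one grandchild $x$. The world $x$ has two grandchildren, a leaf $y$ and a world $z$, and $z$ has one grandchild, a leaf. Only $y$ forces $q$. Every world sees all worlds above it, except that $x$ does not see $z$. Then $x\Vdash\Box\Box\bot\wedge\Diamond q$. Every joint below $y$ is below $z$, and $z\Vdash\Diamond\top$. So the root forces $A_1$.

The second tree is full. Its root has two grandchildren, and each of these has one grandchild, a leaf. Exactly one leaf forces $p$. The root forces $A_2$.

In each tree, every antecedent that occurs in the formula holds at some world other than the root. The one exception is $\neg(\Box\Box\bot\to\Box p\vee\Box\neg p)$, which fails at the root as well. By Lemma~\ref{lem:constant} and the first statement, neither $\neg A_1$ nor $\neg A_2$ is in $\All^\omega$.

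On the other hand, $\All$ refutes $A_1\wedge A_2$. By transitivity, this conjunction implies $q\rhd\Diamond p$ and $q\rhd\Diamond\neg p$. By $\mathsf{P_0}$ it implies $\Box(q\rhd p)$ and $\Box(q\rhd\neg p)$, and hence $\Box(\Diamond q\to\Diamond p\wedge\Diamond\neg p)$. This contradicts the last conjuncts of $A_1$ and $A_2$.

The two formulas have no variable in common. If each were true under some realization over the same sound theory, they would be true under a common one. So one of $\neg A_1$ and $\neg A_2$ is a true principle of that theory.
\end{proof}

\end{document}
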